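\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Minimizing Steiner Points in Compatible Triangulations\\ of Simple Polygons is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that it is NP-hard to minimize the number of Steiner points in compatible triangulations of two simple polygons. This answers a question raised by Aronov, Seidel and Souvaine in 1993. More precisely, from $m$ positive integers we build two monotone polygons, with $5m+6$ vertices each, that always need at least $m+1$ Steiner points. That many suffice exactly when the integers can be split into two groups of equal sum.
\end{abstract}

\section{Introduction}

Many applications call for a continuous one-to-one map between two planar shapes. Examples are the alignment of maps in cartography~\cite{saalfeld} and morphing in computer animation~\cite{gs}. The usual way to obtain such a map is to mesh both shapes with the same abstract triangulation and to interpolate linearly on each triangle.

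Let $P$ and $Q$ be simple polygons whose vertices carry the same $n$ labels in the same counterclockwise order. Triangulations of $P$ and $Q$ are \emph{compatible} if some bijection between their vertices respects the labels and takes triangles to triangles. Two quadrilaterals may already fail to have compatible triangulations on their own vertices, so extra vertices, called \emph{Steiner points}, must be allowed. We count the Steiner points in one of the two polygons. Their number determines the complexity of the map, and one would like it to be as small as possible.

Aronov, Seidel and Souvaine~\cite{ass} proved that $O(n^2)$ Steiner points are always enough and that $\Omega(n^2)$ may be needed. They also gave a cubic-time test for whether Steiner points can be avoided altogether. This was recently improved to matrix multiplication time~\cite{afshani}. Bounds in terms of the number of reflex vertices appear in~\cite{ku}, and a construction whose number of triangles is within a polylogarithmic factor of optimal appears in~\cite{gw}.

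The complexity of minimizing the number of Steiner points was posed as an open problem in~\cite{ass}. The closest result is due to Lubiw and Mondal~\cite{lm}, who proved NP-hardness for polygons \emph{with holes} and left the original question open. For simple polygons one might expect dynamic programming to succeed, as it does when there are no Steiner points.

In this paper, we prove that the problem is NP-hard for simple polygons. Our construction has some resemblance to the approach that Bremner, Hurtado, Ramaswami and Sacrist\'an~\cite{bhrs} used for convex quadrilateral meshes of point sets. For their lower bound on non-degenerate sets, each boundary edge forces a Steiner point into a region of its own, and only neighboring edges can share a point. For their upper bound, the domain is cut into a path of pieces of constant size, and Steiner points are placed in the wedges and kernels of these pieces. Our polygons also force a path of small pieces, each with one Steiner point in its kernel. Between consecutive pieces we put one boundary edge that either Steiner point may serve. Serving it from one side uses up room in $P$, serving it from the other uses up room in $Q$, and these losses add up along the path.

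Two ideas come from the study of minimum-link paths. Our polygon $Q$ is a convex corridor, which we analyze by composing projective maps as in~\cite{abosy}. Accumulated small displacements were used in~\cite{klps} to encode \textsc{Partition} as a minimum-link path problem in three dimensions.

In Section~\ref{sec:lower}, we describe the polygons and prove that they need $m+1$ Steiner points, and more unless the given integers can be split evenly. In Section~\ref{sec:upper}, we prove that $m+1$ Steiner points suffice when they can.

\section{Lower bound}\label{sec:lower}

Let $a_1,\dots,a_m$ be positive integers with sum $A$, and put $k=m+1\geq 2$. A set $I\subseteq\{1,\dots,m\}$ is \emph{balanced} if $\sum_{i\in I}a_i=A/2$. Deciding whether a balanced set exists is the NP-complete problem \textsc{Partition}~\cite{karp}.

We may assume that all Steiner points are interior. Indeed, if $z_1,\dots,z_r$ subdivide a boundary edge $uv$, move them slightly inwards in both polygons so that $uz_1\dots z_rv$ is strictly convex, and triangulate this new face from $u$.

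The \emph{apex} of a boundary edge is the third vertex of the triangle containing that edge. It lies strictly on the inner side of the line of the edge, in both polygons. Corresponding triangles have the same orientation, and we call a counterclockwise triangle \emph{positive}.

\paragraph{Description of the labels:}
Each polygon is bounded by two chains from a vertex $\alpha$ to a vertex $\beta$, namely
\begin{align*}
\text{the \emph{floor}}\quad&\alpha,\ b_0,\ b_1,\ \dots,\ b_k,\ \beta,\\
\text{the \emph{ceiling}}\quad&\alpha,\ p_1,q_1,r_1,t_1,\ \dots,\ p_m,q_m,r_m,t_m,\ p_k,q_k,\ \beta.
\end{align*}
There are $5k+1=5m+6$ vertices. By \emph{ceiling vertices} we mean the $p_i,q_i,r_i,t_i$. The edges $p_iq_i$ and $r_it_i$ are \emph{treads}, and the edges $q_ir_i$ and $t_ip_{i+1}$ are \emph{risers}.

\paragraph{Description of the polygon $P$:}
Put
\[
\lambda_i=2-\frac ik\quad(1\le i\le k),\qquad
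\mu_i=\lambda_i-\frac{a_i}{2kA}\quad(1\le i\le m),\qquad
B=\sum_{i=1}^k\lambda_i-\frac{A/2+1/4}{2kA}.
\]
Then $2>\lambda_1>\mu_1>\lambda_2>\dots>\lambda_k=1$. Since $\sum\lambda_i=(3k-1)/2$, we also have $k<B<2k$. The vertices of $P$ are
\begin{gather*}
\alpha=(0,\tfrac12),\qquad b_i=(i,0),\qquad \beta=(k-2B,\,2),\\
p_i=(-3k-2i,\,1/\lambda_i),\qquad q_i=(-3k-2i-1,\,1/\lambda_i),\\
r_i=(-3k-2i-1,\,1/\mu_i),\qquad t_i=(-3k-2i-2,\,1/\mu_i).
\end{gather*}
The treads and risers form a staircase that climbs to the left, at heights in $(\frac12,1]$. The vertices $b_0$ and $\alpha$ and the whole staircase lie strictly to the left of the line $b_k\beta$, whose equation is $x=k-By$. Hence $P$ is simple and $y$-monotone.

The staircase is hidden from the floor by the corner $\alpha$:
\begin{equation}\label{eq:hidden}
\text{in $P$, no $b_j$ sees a ceiling vertex.}
\end{equation}
Indeed, a segment from $b_j$ to a ceiling vertex meets the line $x=0$ at height at most $1/4$, and leaves $P$ there.

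\paragraph{Description of the polygon $Q$:}
This polygon is a corridor along the parabola $y=-x^2/2$. For each integer $i$ we use an affine coordinate system, \emph{frame $i$}, in which $(x,y)_i$ denotes the point $(x+2i,\ y-2ix-2i^2)$. All frames have the same orientation and the same vertical direction, and
\begin{equation}\label{eq:frames}
(x,y)_{i+l}=(x+2l,\ y-2lx-2l^2)_i .
\end{equation}
Put
\[
\eta=\frac1{100kA^2},\qquad \tau=\Bigl(\frac A2+\frac14\Bigr)\eta,\qquad d_i=\frac{a_i\eta}{2+a_i\eta}.
\]
Both $\tau$ and $d_i$ are at most $A\eta\le 1/(100k)\le1/200$, and $8k\tau^2\le\eta/4$. The vertices of $Q$ are
\begin{gather*}
\alpha=(0,0)_0=(-2,-2)_1,\qquad b_i=(1,-1)_i=(-1,-1)_{i+1},\qquad \beta=(2+\tau,-2)_k,\\
p_i=(-\tfrac14,0)_i,\qquad q_i=(\tfrac14,0)_i,\\
r_i=(1-\tfrac{d_i}2,\,0)_i=(-1-\tfrac{d_i}2,\,-d_i)_{i+1},\qquad
t_i=(\tfrac32,\,-1-d_i)_i=(-\tfrac12,\,-d_i)_{i+1}.
\end{gather*}
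Both chains run from left to right. For $1\le i\le k$, in the strip $|x|\le1$ of frame $i$, the floor has height $-1$ and the ceiling has height at least $-6/7$. Outside these strips there remain only a triangle at $\alpha$ and a triangle at $\beta$. Hence $Q$ is simple and $x$-monotone. Its floor is a strictly concave chain. For $i\le m$, its angle at $q_i$ is $180^\circ$ and its angle at $t_i$ exceeds $180^\circ$.

Every vertex other than $\beta$ has the form $(x,y)_j$ with $|x|\le1$ and $y\le0$. By \eqref{eq:frames}, such a vertex has $y\le 0$ in every frame. The same holds for $\beta$ in the frames $i\le k$. Therefore
\begin{equation}\label{eq:below}
\text{every interior point of $Q$ has $y<0$ in each of the frames $1,\dots,k$.}
\end{equation}

We call a point $s=(x,y)_i$ an \emph{$i$-point} if $-1<x<y<0$. The lines $b_{i-1}s$ and $b_is$ then meet the axis $y=0$ of frame $i$ at $x=-g$ and $x=-h$ respectively, where
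\[
g=\frac{y-x}{1+y},\qquad h=\frac{-x-y}{1+y},\qquad 0<g<h .
\]
We call $g$ the \emph{entry} and $h$ the \emph{exit} of $s$. Solving for the coordinates gives
\begin{equation}\label{eq:inverse}
x=-\frac{h+g}{2+h-g},\qquad y=-\frac{h-g}{2+h-g},\qquad\text{so that}\quad |x|,|y|\le h.
\end{equation}
In particular, any $0<g<h<1$ are the entry and exit of an $i$-point. We will use three facts.
\begin{itemize}
\item[(Q1)] An $(i+1)$-point lies strictly below the line $r_it_i$ if and only if $h-g>a_i\eta$. This is because the line is $y=-d_i$ in frame $i+1$, and $h-g=-2y/(1+y)$.
\item[(Q2)] Let $s$ be an $i$-point with exit $h$, and $s'$ an $(i+1)$-point with entry $g$. Then $sb_is'$ is positive if and only if $g>h/(1+2h)$. Indeed, in frame $i$ the vectors $b_i-s$ and $s'-b_i$ are positive multiples of $(1+h,-1)$ and $(1-g,2g-1)$, whose determinant is $g-h+2gh$.
\item[(Q3)] For a $k$-point $s$, the triangle $sb_k\beta$ is positive if and only if $h<\tau$. This is because the line $b_k\beta$ passes through $(-\tau,0)_k$.
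\end{itemize}

\begin{theorem}\label{thm:lower}
Compatible triangulations of $P$ and $Q$ have at least $k$ Steiner points. If they have exactly $k$, then there is a balanced set.
\end{theorem}

For the rest of this section we fix compatible triangulations of $P$ and $Q$, and we give corresponding vertices the same name.

\subsection{Locating the Steiner points}

For $1\le i\le k$, let $Z_i$ be the set of interior points of $Q$ that satisfy $x\le-1$ or $y>x$ in frame $i$. By \eqref{eq:below}, every point of $Z_i$ has $x<0$ in that frame, and it is an $i$-point if $x>-1$.

\begin{lemma}\label{lem:path}
There are at least $k$ Steiner points. If there are exactly $k$, they form a path $s_1,\dots,s_k$ of the triangulation, where $s_1$ is the apex of $\alpha b_0$, $s_k$ is the apex of $b_k\beta$, and $s_i\in Z_i$ for all $i$.
\end{lemma}

\begin{proof}
No interior edge joins $b_j$ to a boundary vertex. Ceiling vertices are excluded by \eqref{eq:hidden}, and the others by the concavity of the floor of $Q$. Since $b_j$ is reflex in $Q$, it does have an interior edge. Hence the interior edges at $b_j$, in angular order, end at a nonempty path of Steiner points. The paths for $b_j$ and $b_{j+1}$ share the apex of $b_jb_{j+1}$. So there is a simple path $s_1,\dots,s_\ell$ of Steiner points from the apex of $\alpha b_0$ to the apex of $b_k\beta$.

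We follow this path in $Q$. The line $\alpha b_0$ is $y=x$ in frame $1$, so $s_1\in Z_1$. Suppose that $s_i\in Z_i$ and $s_{i+1}\notin Z_{i+1}$ for some $i<\min(k,\ell)$. In frame $i$, the point $s_i$ has $x<0$ and $x+y<0$. By \eqref{eq:frames}, the point $s_{i+1}$ has $x>1$ and $x+y\le0$. The edge $s_is_{i+1}$ then meets the line $x=1$ at or below $b_i$, which is impossible. Thus $s_i\in Z_i$ for all $i\le\min(k,\ell)$.

Finally, $s_\ell$ lies above the line $b_k\beta$. Together with \eqref{eq:below}, this gives
\begin{equation}\label{eq:last}
\text{$s_\ell$ has $x>-\tau$ in frame $k$.}
\end{equation}
For $i<k$, every point of $Z_i$ has $x<-2$ in frame $k$. Hence $\ell\ge k$, and both claims follow.
\end{proof}

From now on we assume that there are exactly $k$ Steiner points. We write $s_0=\alpha$ and $s_{k+1}=\beta$.

\begin{lemma}\label{lem:pin}
For $1\le i\le k$, the point $s_i$ of $Q$ is an $i$-point, and its coordinates in frame $i$ are at most $1/100$ in absolute value. The entries $g_i$ and exits $h_i$ satisfy
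\begin{equation}\label{eq:budgetQ}
\sum_{i=1}^k(h_i-g_i)<\frac{A+1}2\,\eta .
\end{equation}
Moreover, $s_ib_is_{i+1}$ is a positive triangle of the triangulation for $0\le i\le k$.
\end{lemma}

\begin{proof}
We show by downward induction that $s_i$ is an $i$-point and that
\[
1/h_i>1/\tau-2(k-i).
\]
Since $\tau\le1/(4k)$, this inequality implies $h_i<2\tau\le 1/100$. For $i=k$ the claim follows from \eqref{eq:last} and (Q3).

Assume the claim for $i+1$, and work in frame $i$. The edge $s_is_{i+1}$ crosses the line $x=1$, necessarily above $b_i$. So $s_i$ lies strictly above the line $b_is_{i+1}$. This line has direction $(1-g_{i+1},2g_{i+1}-1)$. Its slope is therefore negative, and it meets $y=0$ at $x=-c$, where
\[
c=\frac{g_{i+1}}{1-2g_{i+1}}<1 .
\]
By \eqref{eq:below}, $s_i$ has $x>-c>-1$. It is thus an $i$-point, and $h_i<c$. Hence $1/h_i>1/g_{i+1}-2>1/h_{i+1}-2$, which completes the induction. The bound on the coordinates follows from \eqref{eq:inverse}.

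We have just seen that $s_ib_is_{i+1}$ is positive for $1\le i<k$. By (Q2), $g_{i+1}>h_i-2h_i^2>h_i-8\tau^2$. Therefore
\[
\sum_{i=1}^k(h_i-g_i)=h_k-g_1+\sum_{i=1}^{k-1}(h_i-g_{i+1})<\tau+8k\tau^2\le\frac{A+1}2\,\eta .
\]

The apex of $b_{i-1}b_i$ is a Steiner point with $y>-1$ in frame $i$. By \eqref{eq:frames}, every Steiner point other than $s_i$ has $y<-1$ in that frame, so the apex is $s_i$. Thus, for $1\le i<k$, all three sides of $s_ib_is_{i+1}$ are edges. The abscissae of the other Steiner points place them outside this triangle, so it is a face. The cases $i=0$ and $i=k$ are part of Lemma~\ref{lem:path}.
\end{proof}

\begin{lemma}\label{lem:treads}
The apex of $p_iq_i$ is $s_i$. The apex of $r_it_i$ is $s_i$ or $s_{i+1}$.
\end{lemma}

\begin{proof}
We first show that the apex of a tread is not a boundary vertex.
\begin{itemize}
\item In $P$ the apex is strictly higher than the tread. This excludes $\alpha$ and all the $b_j$. For the top tread $p_kq_k$, it also excludes all ceiling vertices.
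\item Any other tread makes a right angle in $P$ with the riser at its left end, which is $q_i$ or $t_i$. The only higher ceiling vertex in this closed angle is the top of the riser. That vertex cannot be the apex, since the angles of $Q$ at $q_i$ and $t_i$ are at least $180^\circ$.
\item In $Q$, every tread has an endpoint with $x\le-1/4$ and $y\le0$ in frame $k$. This endpoint is strictly below the line $b_k\beta$, so the segment joining it to $\beta$ passes below $b_k$. This excludes $\beta$.
\end{itemize}

Next we claim that, in $Q$, the Steiner point $s_j$ sees no ceiling vertex with $|x|\ge9/4$ in frame $j$. Such a vertex has $y\le0$ in the frames $j\pm1$, and so $y\le2-2|x|$ in frame $j$. Suppose that $x\ge9/4$. The linear function $y+\frac{10}9x$ is then at most $0$ at the vertex, and at most $\frac1{90}$ at $s_j$. So the segment between them meets $x=1$ at height at most $\frac1{90}-\frac{10}9<-1$, below $b_j$. If $x\le-9/4$, the function $y-\frac{10}9x$ shows in the same way that the segment passes below $b_{j-1}$.

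In frame $j$, the endpoints of $p_iq_i$ have abscissae $2(i-j)\pm\frac14$, so $s_j$ can see both only if $j=i$. The endpoints of $r_it_i$ have abscissae $2(i-j)+1-\frac{d_i}2$ and $2(i-j)+\frac32$, so $s_j$ can see both only if $j\in\{i,i+1\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Lemma~\ref{lem:path} gives the first statement. For the second, let $I$ be the set of indices $i$ for which the apex of $r_it_i$ is $s_i$. We charge $a_i$ to $P$ if $i\in I$, and to $Q$ otherwise.

\paragraph{The charge to $Q$.}
If $i\notin I$, then $s_{i+1}$ is the apex of $r_it_i$, and (Q1) gives $h_{i+1}-g_{i+1}>a_i\eta$. All terms of the sum in \eqref{eq:budgetQ} are positive, so
\begin{equation}\label{eq:chargeQ}
\sum_{i\notin I}a_i<\frac A2+\frac12 .
\end{equation}

\paragraph{The charge to $P$.}
For $1\le i\le k$, let $(X_i,Y_i)$ be the position of $s_i$ in $P$, and put $\sigma_i=(X_i-i+1)/Y_i$. The rays $b_{i-1}s_i$ and $b_is_i$ have directions $(\sigma_i,1)$ and $(\sigma_i-1/Y_i,1)$. The triangles $s_ib_is_{i+1}$, $0\le i\le k$, are therefore all positive if and only if
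\begin{equation}\label{eq:chainP}
\sigma_1>0,\qquad \sigma_{i+1}>\sigma_i-\frac1{Y_i}\quad(1\le i<k),\qquad -B>\sigma_k-\frac1{Y_k}.
\end{equation}
These inequalities hold by Lemma~\ref{lem:pin}, and adding them gives $\sum_i1/Y_i>B$. By Lemma~\ref{lem:treads}, we have $1/Y_i<\lambda_i$ for all $i$, and $1/Y_i<\mu_i$ for $i\in I$. Hence $B<\sum_i\lambda_i-\sum_{i\in I}a_i/(2kA)$, that is,
\begin{equation}\label{eq:chargeP}
\sum_{i\in I}a_i<\frac A2+\frac14 .
\end{equation}

The sums in \eqref{eq:chargeQ} and \eqref{eq:chargeP} are integers less than $(A+1)/2$, so each is at most $A/2$. They add up to $A$, and hence $I$ is balanced.\qed

\section{Upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
If there is a balanced set, then $P$ and $Q$ have compatible triangulations with $k$ interior Steiner points.
\end{theorem}

\begin{proof}
Let $I$ be balanced. For $1\le i\le m$, put $c_i=t_i$ if $i\in I$ and $c_i=r_i$ otherwise. Put also $c_0=s_0=\alpha$ and $c_k=s_{k+1}=\beta$. We \emph{assign} to $s_i$ the edges of the ceiling between $c_{i-1}$ and $c_i$. Consider the following triangles:
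\begin{itemize}
\item[(T1)] $b_{i-1}b_is_i$, for $1\le i\le k$;
\item[(T2)] $s_ib_is_{i+1}$, for $0\le i\le k$;
\item[(T3)] $us_iv$, for $1\le i\le k$ and each edge $uv$ assigned to $s_i$, with $u$ before $v$ on the ceiling;
\item[(T4)] $s_is_{i+1}c_i$, for $1\le i<k$.
\end{itemize}
The first two families fill the space between the floor and the path $s_0,\dots,s_{k+1}$. The last two fill the space between this path and the ceiling. Together they form an abstract triangulated disk with the required boundary.

In Sections~\ref{sec:placeP} and~\ref{sec:placeQ} we place $s_1,\dots,s_k$ in each polygon so that all these triangles are positive. This is enough. Interior edges cancel in the sum of the oriented boundaries of the triangles, so the number of triangles containing a generic point equals the winding number of the polygon about it. The triangles therefore tile the polygon. The triangles at an interior edge or vertex cover a neighborhood of it, so the tiling is a triangulation with the stated incidences.
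\end{proof}

In both placements we use $\varepsilon=\eta/(20k)=1/(2000k^2A^2)$. Note that a triangle (T3) is positive exactly when $s_i$ is strictly on the inner side of the line $uv$.

\subsection{Placing the Steiner points in $P$}\label{sec:placeP}

Let $\nu_i=\mu_i$ for $i\in I$, and $\nu_i=\lambda_i$ for all other $i\le k$. Then $\nu_i-\nu_{i+1}\ge1/(2k)$. Since $I$ is balanced, $\sum_i\nu_i=B+1/(8kA)$. Define $s_i=(X_i,Y_i)$ by
\[
\frac1{Y_i}=\nu_i-\varepsilon,\qquad \sigma_1=\varepsilon,\qquad
\sigma_{i+1}=\sigma_i-\frac1{Y_i}+\varepsilon,\qquad X_i=i-1+\sigma_iY_i .
\]
We have $\frac12<Y_i<\frac97$ and $\sigma_i>-2k$, and hence $X_i>-3k$.
\begin{itemize}
\item[(T1)] These triangles are positive because $Y_i>0$.
\item[(T2)] We check \eqref{eq:chainP}. Only its last inequality is not immediate, and it holds because $\sigma_k-1/Y_k=2k\varepsilon-\sum_i\nu_i<-B$.
\item[(T3)] The point $s_i$ is strictly to the right of every riser. It is strictly above every tread assigned to it, since the highest of these has height $1/\nu_i$. The point $s_1$ is above and to the right of $\alpha$, so it is above the line $\alpha p_1$, which has negative slope. Finally, the line $q_k\beta$ has slope greater than $1/(7k)$, and $s_k$ is more than $2k$ to the right of $q_k$. At abscissa $X_k$ this line has height greater than $9/7$, so $s_k$ is below it.
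\item[(T4)] We have $Y_{i+1}-Y_i=(\nu_i-\nu_{i+1})Y_iY_{i+1}>1/(8k)$ and $\sigma_{i+1}\le\sigma_2<-1/2$. Hence
\[
X_{i+1}-X_i=\sigma_{i+1}(Y_{i+1}-Y_i)+\varepsilon Y_i<0 .
\]
So the directed line $s_is_{i+1}$ climbs to the left. The vertex $c_i$ is lower than $s_{i+1}$ and has smaller abscissa, so it lies to the left of this line.
\end{itemize}

\subsection{Placing the Steiner points in $Q$}\label{sec:placeQ}

Let $w_1=0$. For $1\le i\le m$, let $w_{i+1}=0$ if $i\in I$ and $w_{i+1}=a_i\eta$ otherwise. Let $s_i$ be the $i$-point whose entry and exit are given by
\[
g_1=\varepsilon,\qquad h_i=g_i+w_i+\varepsilon,\qquad g_{i+1}=h_i .
\]
Since $I$ is balanced, $h_i\le h_k=A\eta/2+(k+1)\varepsilon<\tau$. By \eqref{eq:inverse}, both coordinates of $s_i$ in frame $i$ lie in $(-\tau,0)$. We work in that frame.
\begin{itemize}
\item[(T1)] These triangles are positive because $s_i$ has $y>-1$.
\item[(T2)] For $i=0$, the $1$-point $s_1$ is above the line $\alpha b_0$. For $1\le i<k$ we apply (Q2), and for $i=k$ we apply (Q3).
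\item[(T3)] We need $s_i$ to be strictly below the line of each edge assigned to it. The edges $p_iq_i$ and $q_ir_i$ lie on $y=0$. The edge preceding $p_i$ has positive slope and ends at $(-\frac14,0)$. For $i=k$, the edge $q_k\beta$ has negative slope and starts at $(\frac14,0)$. The edge $r_it_i$ lies on $y=2-2x-d_i$. The point $s_i$ is below all these lines. The only other possibility is $r_{i-1}t_{i-1}$, which is assigned to $s_i$ only if $i-1\notin I$. In that case $h_i-g_i>a_{i-1}\eta$, and (Q1) applies.
\item[(T4)] By \eqref{eq:frames}, the function $x+y$ is less than $\tau$ at both $s_i$ and $s_{i+1}$. At $c_i$ it is at least $\frac12-d_i>\tau$. The abscissa of $c_i$ lies between those of $s_i$ and $s_{i+1}$, so $c_i$ is above the segment $s_is_{i+1}$.
\end{itemize}

Both placements are now verified. Combining the two bounds gives the main result.

\begin{theorem}\label{thm:main}
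Given two labeled simple polygons with rational vertices and an integer $k$, it is NP-hard to decide whether they have compatible triangulations with at most $k$ Steiner points. This holds whether or not Steiner points are allowed on the boundary, and even if both polygons are monotone and have no angle of $180^\circ$.
\end{theorem}

\begin{proof}
The polygons $P$ and $Q$ can be computed in time polynomial in the binary length $N$ of the \textsc{Partition} instance. By Theorems~\ref{thm:lower} and~\ref{thm:upper}, $k$ Steiner points suffice if and only if there is a balanced set. We saw in Section~\ref{sec:lower} that Steiner points on the boundary make no difference.

It remains to remove the angles of $180^\circ$. These occur at $b_1,\dots,b_m$ in $P$ and at $q_1,\dots,q_m$ in $Q$. For a small $\delta>0$ and $1\le i\le m$, lower $b_i$ in $P$ by $\delta\, i(k-i)/k^2$, and lower $q_i$ in $Q$ by $\delta$. Both polygons remain simple and monotone.

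All coordinates used in Theorem~\ref{thm:upper} are rationals whose length is bounded by a fixed polynomial in $N$, whatever the set $I$. So there is a fixed polynomial $f$ such that all its triangles remain positive when $\delta\le2^{-f(N)}$.

As for Theorem~\ref{thm:lower}, the polygon $Q$ only shrinks, the moved vertices $q_i$ become reflex, and \eqref{eq:hidden} still holds. The proofs of Lemmas~\ref{lem:path}--\ref{lem:treads} and of \eqref{eq:chargeQ} are thus unchanged. The width of $P$ is at most $7k$, so moving $b_i$ changes the determinant of $s_ib_is_{i+1}$ by at most $7k\delta$. Since $Y_iY_{i+1}>1/4$, each middle inequality of \eqref{eq:chainP} is weakened by at most $28k\delta$. The right side of \eqref{eq:chargeP} therefore grows by at most $56k^3A\delta$. If also $\delta\le1/(224k^3A)$, it stays at most $(A+1)/2$, and $I$ is balanced as before.
\end{proof}

\section{Concluding Remarks}

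We have shown that minimizing the number of Steiner points in compatible triangulations of two simple polygons is NP-hard. In our instances, a solution with $k$ Steiner points is combinatorially very simple, since these points form a path. What defeats dynamic programming is the trade-off between the positions of a single Steiner point in the two polygons.

Our reduction starts from \textsc{Partition} and relies on coordinates written in binary. It does not show that the problem is strongly NP-hard, and the complexity for polygons on a grid of polynomial size remains open. We also do not know whether the problem belongs to NP, or whether the minimum can be approximated within a constant factor.

\end{document}
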